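# A short proof of Nasu's theorem on non-reduced Hilbert schemes of prime Fano threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nasu proved that the Hilbert scheme of smooth curves on every prime Fano threefold has a generically non-reduced component. We give a short proof that uses no Hilbert-flag scheme, no formula for the primary obstruction and no cocycle computation. The idea is to re-embed a K3 surface in a $\mathbb P^1$-bundle over the threefold, as the graph of a rational section. A second-order deformation of the curve would then give a nonzero section of $\mathcal O_{\mathbb P^1}(-2)^{\oplus2}$. The proof also shows that the component has multiplicity exactly two.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic $0$. A *prime Fano threefold* is a smooth projective threefold $V$ such that $H=-K_V$ is ample and generates $\operatorname{Pic}V$. Its genus $g$ is defined by $H^3=2g-2$. A *line* or *conic* is a smooth rational curve of $H$-degree $1$ or $2$. It is *good* if its normal bundle is $\mathcal O\oplus\mathcal O(-1)$ or $\mathcal O^{\oplus2}$, respectively. We write $\operatorname{Hilb}^{sc}_{d,p}V$ for the Hilbert scheme of smooth connected curves of degree $d$ and genus $p$.

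**Theorem 1** (Nasu [N, Theorem 1.1]). *For every prime Fano threefold $V$ of genus $g$, the scheme $\operatorname{Hilb}^{sc}_{4g,4g+1}V$ has a generically non-reduced irreducible component of dimension $5g+1$ whose general member $C$ satisfies:*

1. *$C$ lies on a smooth surface $S\in|H|$;*
2. *$C\sim 2H|_S+2E$ for a good conic $E\subset S$;*
3. *$h^0(N_{C/V})=5g+2$.*

**Previous work.** The first non-reduced component of this kind was found by Mumford [M], for curves in $\mathbb P^3$. Mukai and Nasu [MN] extended his example to many uniruled threefolds, and Nasu [N2] treated quartic threefolds.

The only proof of Theorem 1 that I know is the one in [N]. It computes the tangent space from the tangent and obstruction theory of the Hilbert-flag scheme. It then applies the obstruction criterion [N2, Theorem 1.2]. That criterion rests on the cup-product formula for the primary obstruction, the calculus of its "exterior component", and a Čech computation of the polar part of a "$d$-map" ([MN, §2], [N2, §§2–3]). The recent paper [N3] uses the same technique.

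**What is new.** Lemma 5 replaces the criterion, and all the theory behind it, by one exact sequence of normal bundles. The tangent space is read off from a second such sequence, so the flag scheme also disappears. The proof occupies §§2–3.

Three ingredients are retained from earlier work and are proved here in full:

- the family of curves, from [N];
- the lifting of line bundles in Lemma 4, from [N];
- the use of a section with a pole along $E$, together with the vanishing (6), from [MN, N1, N2].

Section 4 gives two by-products. One is the completed local ring of the Hilbert scheme at $[C]$, which [N] does not determine. The other is a short proof of the second theorem of [N].

**The common starting point.** Both proofs begin with the following fact, which [N] takes from the literature.

**Proposition 2.** *Every prime Fano threefold contains a good conic that lies on a smooth member of $|H|$.*

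For $g\ge4$ this follows from the classical theory of conics and Bertini's theorem. I know no reference that covers *every* $V$ of genus $2$ or $3$. For $g=2$, Bertini's theorem does not apply, because only one member of $|H|$ contains a given conic. The appendix therefore supplies a proof. It is independent of §§3–4, and the proof in [N] needs the proposition just as ours does.

## 2. Set-up

We use the following standard facts [IP]. The system $|H|$ is base point free, and $h^0(H)=g+2$. The associated morphism $\varphi$ is an embedding, with two exceptions:

- $g=2$, where $\varphi$ is a double cover of $\mathbb P^3$ branched in a smooth sextic;
- $g=3$ and $\varphi$ is a double cover of a smooth quadric branched in a quartic section.

Let $S=\{s=0\}\in|H|$ be smooth, and put $h=H|_S$. Then $S$ is a K3 surface, and $H^0(V,H)\to H^0(S,h)$ is onto. For a nef and big divisor $D$ on $S$,
$$h^0(D)=\tfrac12D^2+2,\qquad H^1(D)=H^1(-D)=H^0(-D)=0. \tag{1}$$

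Let $E\subset S$ be a line or a conic. Then $E^2=-2$ and $H^1(S,E)=H^1(S,-E)^\vee=0$. Moreover,
$$H^0(V,H)\to H^0(E,H)\ \text{ is onto, and hence }\ H^1(S,h-E)=0. \tag{2}$$
Indeed, if this map were not onto, $\varphi$ would map $E$ two-to-one onto a line $\ell$. Then $\varphi$ would be a double cover and $E=\varphi^{-1}(\ell)$. But $\varphi^{-1}(\ell)$ has arithmetic genus $2$ or $1$.

For a smooth connected curve $Y\subset S$ of genus $g_Y$, the normal bundle sequence is
$$0\to K_Y\to N_{Y/V}\xrightarrow{\ ds\ }\mathcal O_Y(H)\to0. \tag{3}$$
The induced map $\nu_Y:H^0(N_{Y/V})\to H^0(Y,H)$ has kernel of dimension $g_Y$ and cokernel of dimension at most $1$. If $Y_1\subset V\times\operatorname{Spec}k[t]/(t^2)$ is the first-order deformation given by $\alpha\in H^0(N_{Y/V})$, then
$$s|_{Y_1}=t\,\nu_Y(\alpha).$$

## 3. Proof of Theorem 1

In Lemmas 3 and 4, $E\subset S$ is a good line or a good conic, of degree $d$, and $C\sim ah+bE$ is a smooth connected curve on $S$ with $a,b\ge1$. Theorem 1 needs only $d=a=b=2$.

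### The family

**Lemma 3.** *As the triple $(E,S,C)$ varies, $C$ moves in an irreducible family of dimension $g+g_C$.*

*Proof.* Since $h^0(N_{E/V})=d$ and $h^1(N_{E/V})=0$, the good curves $E$ form a smooth family of dimension $d$. By (2), the pairs $(E,S)$ form an open subset of a $\mathbb P^{g-d}$-bundle over it. The class $ah+bE$ stays nef and big, because its degree on $E$ is $C\cdot E\ge0$. By (1), the triples form an open subset of a $\mathbb P^{g_C}$-bundle over the pairs. The connected component containing our triple is irreducible of dimension $g+g_C$.

The curve $C$ determines $S$, because $\deg C>H^3$. It also determines $E$, because $bE\sim bE'$ implies $E\cdot E'=-2$, so $E=E'$. ∎

Let $W$ be the closure of this family in $\operatorname{Hilb}^{sc}V$.

### First order

**Lemma 4.** *The image of $\nu_C$ is a hyperplane in $H^0(C,H)$, and it misses $x|_C$ for some $x\in H^0(V,H)$. In particular, $h^0(N_{C/V})=g_C+h^0(C,H)-1$.*

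*Proof.* We have $h^0(N_{E/V})=d<h^0(E,H)$. By (2), we can choose $x\in H^0(V,H)$ with $x|_E\notin\operatorname{im}\nu_E$. It suffices to show that $x|_C\notin\operatorname{im}\nu_C$.

Suppose otherwise. Then $C$ extends to a Cartier divisor on the first-order deformation $S_1=\{s=tx\}$ of $S$. The class $h$ also extends, so $\mathcal O_S(bE)$ extends. The sequence
$$\operatorname{Pic}S_1\to\operatorname{Pic}S\to H^2(\mathcal O_S)$$
is exact and its last group is torsion free, so $\mathcal O_S(E)$ extends. Its section extends too, since $H^1(S,E)=0$. Thus $E$ has a first-order deformation inside $S_1$. This says that $x|_E\in\operatorname{im}\nu_E$, a contradiction. ∎

Now let $E\subset S$ be a good conic, as provided by Proposition 2, and put $L=h+E$. Then $L\cdot E=0$ and $L^2=L\cdot h=2g$, so $L$ is nef and big and $h^0(L)=g+2$.

The sections of $L$ that vanish on $E$ form the hyperplane $H^0(S,h)$. Since $L|_E$ is trivial, every other section is nowhere zero on $E$. Hence $L$ is base point free.

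Fix $n\ge2$, and let $C\in|nL|$ be any smooth curve. Such curves exist by Bertini's theorem. They are connected, of degree $2ng$ and genus $n^2g+1$. Put
$$m=\dim W=(n^2+1)g+1.$$

The curve $C$ is disjoint from $E$, so $L|_C=H|_C$. By (1) for $D=(n-1)L$, restriction is an isomorphism $H^0(S,L)\cong H^0(C,H)$. Lemma 4 gives
$$h^0(N_{C/V})=m+1. \tag{4}$$
It also shows that the two hyperplanes $\operatorname{im}\nu_C$ and $H^0(S,h)$ are different. So we can choose $\alpha\in H^0(N_{C/V})$ and $\sigma\in H^0(S,L)$ such that
$$\nu_C(\alpha)=\sigma|_C\quad\text{and}\quad\sigma\text{ is nowhere zero on }E.$$

### Second order

**Lemma 5.** *The first-order deformation $C_1$ given by $\alpha$ does not extend over $k[t]/(t^3)$.*

*Proof.* Let $\pi:P\to V$ be the $\mathbb P^1$-bundle obtained by adding a section at infinity $V_\infty\cong V$ to the total space of $\mathcal O_V(H)$. Translation vector fields vanish to order two at infinity, so $T_{P/V}=\mathcal O_P(\pi^*H+2V_\infty)$.

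Regard $\sigma$ as a rational section of $\mathcal O_S(h)$. It has a simple pole along $E$, and its divisor of zeros misses $E$. Its graph is therefore an embedding $j:S\hookrightarrow P$ that meets $V_\infty$ transversally along $E$. Let $N$ be the normal bundle of $j$. By transversality,
$$N|_E\cong N_{E/V}\cong\mathcal O_{\mathbb P^1}^{\oplus2}.$$
The normal bundle sequence of $j(S)\subset\pi^{-1}(S)\subset P$, twisted by $\mathcal O_S(E)$, is
$$0\to\mathcal O_S(h+3E)\to N(E)\xrightarrow{\ ds\ }\mathcal O_S(L)\to0. \tag{5}$$

*The section $\sigma$ does not lift to $N(E)$.* Indeed, $\sigma|_E\neq0$, whereas $N(E)|_E\cong\mathcal O_{\mathbb P^1}(-2)^{\oplus2}$ has no nonzero section. So the coboundary $\partial\sigma\in H^1(S,h+3E)$ is nonzero.

*The section $\sigma|_C$ does not lift to $N(E)|_C=N|_C$.* We have
$$H^1(S,h+3E-C)\cong H^1\big(S,(n-1)h+(n-3)E\big)^\vee=0. \tag{6}$$
For $n=2$ this is (2), and for $n\ge3$ the divisor on the right is the ample class $2h+(n-3)L$. So restriction to $C$ is injective on $H^1(S,h+3E)$. Hence $\partial(\sigma|_C)=(\partial\sigma)|_C\ne0$.

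*An extension $C_2$ of $C_1$ over $k[t]/(t^3)$ would give such a lift.* The section $s|_{C_2}$ vanishes modulo $t$. By flatness,
$$s|_{C_2}=t\rho,\qquad\text{with }\rho\in H^0(C_1,H)\text{ and }\rho|_C=\sigma|_C.$$
The graph of $\rho$ is a first-order deformation of $j(C)$ in $P$ on which $s=t\,\sigma|_C$. It defines a section of $N_{j(C)/P}$, whose image in $N|_C$ lifts $\sigma|_C$. This is a contradiction. ∎

### Conclusion

By Lemma 5, the Hilbert scheme is singular at $[C]$. So (4) gives
$$m=\dim W\le\dim_{[C]}\operatorname{Hilb}^{sc}V<h^0(N_{C/V})=m+1.$$
Hence $W$ is an irreducible component. Equation (4) holds for every curve in the family, so the Hilbert scheme is generically non-reduced along $W$.

For $n=2$ the curves have degree $4g$ and genus $4g+1$, and $m=5g+1$. This proves Theorem 1. ∎

## 4. Two by-products

**Corollary 6.** *Let $E\subset S$ be a good conic and $n\ge2$. At every smooth $C\in|n(h+E)|$,*
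$$\widehat{\mathcal O}_{\operatorname{Hilb}V,[C]}\cong k[[x_1,\dots,x_m,y]]/(y^2),\qquad m=(n^2+1)g+1.$$

*Proof.* By (4), a neighbourhood of $[C]$ is a closed subscheme of a smooth variety $M$ of dimension $m+1$. Let $I$ be its ideal in the local ring $(\mathcal O_{M,[C]},\mathfrak m)$, and let $y$ be an equation of the prime divisor $W$.

At a general point of $W$, the Hilbert scheme has the same tangent space as $M$. So for $f\in I$, both $f$ and $df$ vanish along $W$. Hence $I\subset(y^2)$.

If $I\subset\mathfrak m^3$, every first-order deformation would extend over $k[t]/(t^3)$, contrary to Lemma 5. So some $uy^2\in I$ lies outside $\mathfrak m^3$. Then $u$ is a unit, $y\notin\mathfrak m^2$, and $I=(y^2)$. ∎

**Corollary 7** ([N, Theorem 1.2]). *Let $C\sim ah+bE$ be a smooth connected curve on $S$, with $a\ge1$ and $b\ge0$. If $b>0$, assume that $E\subset S$ is a good line or a good conic. Then:*

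1. *every curve near $C$ lies on a member of $|H|$;*
2. *$\dim_{[C]}\operatorname{Hilb}V$ equals $g+g_C+1$ if $b=0$ and $a\ge2$, and equals $g+g_C$ otherwise;*
3. *$\operatorname{Hilb}V$ is singular at $[C]$ if and only if $E$ is a conic and $a=b\ge2$.*

The remaining possibility $a=0$ forces $C=E$, which [N] also excludes.

*Proof.* Lying on a member of $|H|$ is a closed condition. So if $E$ is a conic and $a=b\ge2$, everything follows from Corollary 6.

In the other cases put $D=C-h$. Using $C\cdot E\ge0$ when $b>0$, we see that one of the following holds:

- $D\sim0$ or $D\sim E$;
- $D$ is nef and big;
- $E$ is a line and $a=2b$, so that $D\cdot E=-1$ and $D-E$ is nef and big.

In each case $H^1(S,D)=0$. Hence $h^0(C,H)=g+1-\varepsilon$, where $\varepsilon=1$ if $C\sim h$ and $\varepsilon=0$ otherwise.

If $b>0$, Lemmas 3 and 4 give $h^0(N_{C/V})=g+g_C=\dim W$. If $b=0$, then (3) gives $h^0(N_{C/V})\le g_C+g+1-\varepsilon$. This bound is the dimension of the family obtained by varying $S\in|H|$ and $C\in|ah|$. In both cases the Hilbert scheme is smooth at $[C]$, and the family is dense near $[C]$. ∎

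## Appendix. Proof of Proposition 2

By the Lefschetz principle we may assume $k=\mathbb C$. We use four published facts.

- **(a)** A nonconstant map $\mathbb P^1\to V$ through a very general point is free [K, II.3.11]. Its degree is therefore at least $2$. If the degree is $2$, the map is an immersion with trivial normal bundle.
- **(b)** If $g\ge4$, then $V$ is cut out by quadrics and cubics and is covered by conics [IP, Chapter 4], [KPS, §2.3].
- **(c)** Through a general point of a general quartic threefold pass $972$ conics; see [BH, Proposition 3.2].
- **(d)** A smooth sextic surface in $\mathbb P^3$ contains at most $234$ lines [BR].

By (a), the general member of a covering family of conics is good, and lines do not cover $V$.

Lines form a family of dimension at most one. Otherwise they would sweep out a surface that $\varphi$ maps onto a plane. For $g\ge3$, such a surface would lie in two members of $|H|$, which is impossible. For $g=2$, a general line in any plane is transverse to the branch sextic, so its preimage has genus $2$.

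### A.1. Conics cover $V$ when $g=3$

Both kinds of $V$ have the form $\{q(x)=\lambda w,\ w^2=F(x)\}\subset\mathbb P(1^5,2)$. So $V$ belongs to a smooth family, over an irreducible base, whose general member is a general quartic.

Consider the relative space of one-pointed stable maps of genus $0$ and degree $2$. Its evaluation map is proper. By (a), it is étale over a very general point $v$ of any fibre. So by (c), exactly $972$ such pointed maps pass through $v$. On a quartic they are all conics.

On a double quadric, a map that is not a conic is the normalization of $\varphi^{-1}(\ell)$. Here $\ell$ is a line of the quadric through $\varphi(v)$ on which $F$ has a multiple root. The lines through $\varphi(v)$ are parametrized by $\mathbb P^1$, and the discriminant of $F|_\ell$ is a form of degree $24$ on it. This form is nonzero, since only finitely many rational curves of degree at most $2$ pass through $v$. So at least $948$ of the maps are conics.

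### A.2. A smooth surface when $g\ge3$

Let $E$ be a general good conic, and let $\Pi$ be the plane spanned by $\varphi(E)$. The members of $|H|$ containing $E$ have the one-dimensional base scheme $B=\varphi^{-1}(\Pi)$. Those singular at a given $p\in B$ have codimension $3-\dim T_pB$. By Bertini's theorem, it suffices to show that $\dim T_pB\le2$ everywhere, with equality at only finitely many points.

If $g\ge4$, then by (b), $B$ is a subscheme of the reduced plane curve formed by $E$ and a line.

If $V$ is a double quadric, then $B$ is a double cover of the smooth conic $\varphi(E)$. It is reduced, because $E$ does not lie in the ramification divisor.

If $V$ is a quartic, then $B$ is a plane quartic, and we must show that it is reduced. A multiple component $Y$ gives $N_{Y/\Pi}\subset N_{Y/V}$. For $Y=E$ this reads $\mathcal O(4)\subset\mathcal O^{\oplus2}$, which is absurd. For a line $Y$, a subbundle $\mathcal O(1)\subset N_{Y/V}$ is unique and determines $\Pi$. So this case occurs for at most a one-dimensional family of conics, and not for the general $E$.

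### A.3. The case $g=2$

Let $X\subset\mathbb P^3$ be the branch sextic and $\iota$ the covering involution. For a plane $\xi$, put $S_\xi=\varphi^{-1}(\xi)$.

**Step 1. Some plane section of $X$ has exactly two or three singular points, all nodes.**

The Gauss map $\gamma:X\to\check{\mathbb P}^3$ is finite, and birational onto its image. Let $\Lambda\subset\check{\mathbb P}^3$ be the net of planes through a general point $o$. Then $\gamma^{-1}(\Lambda)$ is a smooth complete intersection of type $(5,6)$, of genus $106$. It is the normalization of a plane curve $\Delta\subset\Lambda$ of degree $150$. So the $\delta$-invariants of the singular points of $\Delta$ add up to
$$\tbinom{149}{2}-106=10920.$$

We claim that each singular point $\xi\in\Delta$ has $\delta\le10$. The fibre $\gamma^{-1}(\xi)$ has length $\mu\ge2$. Since $\Lambda$ is general, $\xi$ is a general point of a curve $Z$ of such points, and $\Lambda$ is transverse to $Z$ at $\xi$.

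Let $u$ be a local equation of $\Lambda$, and parametrize $Z$ as $\zeta(u)$ in an affine chart. Near each $p\in\gamma^{-1}(\xi)$ there are coordinates $(u,v)$ on $X$ in which $\gamma^{-1}(Z)=\{v^e=0\}$, for some $e\ge1$. Thus $\gamma\equiv\zeta(u)\pmod{v^e}$.

On $X$ we have the identities $\langle\gamma(p),p\rangle=\langle d\gamma(p),p\rangle=0$. Taking the $u$-derivative in the second shows that the scheme $\gamma^{-1}(\xi)$ lies in the line
$$\ell=\{\zeta(0)=\zeta'(0)=0\}.$$
This fibre also lies in a fibre of the finite polar map $\mathbb P^3\to\check{\mathbb P}^3$, which is cut out by quintics. Hence $\mu\le5$.

By transversality, $o\notin\ell$. By the same identities, the tangent line to $\Delta$ corresponding to a point $p\in\gamma^{-1}(\Lambda)$ is the pencil of planes through $o$ and $p$. So distinct branches of $\Delta$ at $\xi$ have distinct tangents.

The branch at $p$ has multiplicity $e$. If $e\ge2$, then $\gamma^{-1}(\Lambda)$ is tangent to $\ell$ at $p$. The tangent line of the branch therefore moves with nonzero speed, so the branch has type $(v^e,v^{e+1})$. Consequently one blow-up resolves $\Delta$ at $\xi$, and $\delta=\binom\mu2\le10$, as claimed.

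The singular points of $X\cap\xi$ are the points of $\gamma^{-1}(\xi)$. One that is not a node lies on the Hessian surface, which has degree $16$. This happens for at most $30\cdot16=480$ planes $\xi\in\Delta$. If $X\cap\xi$ has four or more singular points, then $\ell\subset X$, and $\xi$ is spanned by $o$ and $\ell$. By (d), this happens for at most $234$ planes. Since $10\,(480+234)<10920$, some singular point $\xi_0$ of $\Delta$ is of neither kind.

**Step 2. Some smooth $S_\xi$ contains a conic.**

Let $p_1,\dots,p_r$ be the nodes of $X\cap\xi_0$, where $r\in\{2,3\}$. For $\xi$ near $\xi_0$, the Morse lemma gives $S_\xi$ the equation $z_1^2+z_2^2+z_3^2=c_i(\xi)$ near the point over $p_i$. At $\xi_0$, the differential $dc_i$ is a nonzero multiple of evaluation at $p_i$.

The vanishing cycles $\delta_i$ have square $-2$, and are orthogonal to each other and to $h$. Let $\omega_\xi$ be the residue $2$-form on $S_\xi$. Integration over the vanishing sphere gives
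$$t_i:=\Big(\int_{\delta_i}\omega_\xi\Big)^2=c_i\cdot(\text{holomorphic unit}).$$
So the differentials $dt_i$ at $\xi_0$ are pairwise independent.

After renumbering, $dt_1-dt_2$ is proportional to no $dt_i$. Otherwise $r=3$, and the unique linear relation $\sum a_i\,dt_i=0$ would have $a_i=-a_j$ for all $i\ne j$, which is impossible.

Thus $\{t_1=t_2\}$ is a smooth surface germ on which no $t_i$ vanishes identically. Remove the loci $t_i=0$, and let $\Theta$ be the connected double cover defined by $\sqrt{t_1}$. Over $\Theta$, orient $\delta_1$ and $\delta_2$ so that both have period $\sqrt{t_1}$.

The class $h+\delta_1-\delta_2$ on the smooth surface $S_\xi$ has period zero, so it is algebraic. It has degree $2$ and square $-2$, so it is effective by Riemann–Roch. It is represented by a unique divisor $E$, which is either a conic or a pair of lines $\ell_1+\ell_2$ with $\ell_1\cdot\ell_2=1$. The deck transformation of $\Theta$ replaces $E$ by $\iota E\sim2h-E$.

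Suppose that $E$ is always a pair of lines. Since $\ell_1\cdot\iota\ell_1=3$, the lines $\varphi(\ell_1)$ and $\varphi(\ell_2)$ are distinct, so they span $\xi$. The pairs therefore form an irreducible two-dimensional family, stable under $\iota$. Hence there are irreducible curves $A_1,A_2$ of lines on $V$, permuted by $\iota$, such that $\ell_i\in A_i$ and every line of $A_1$ meets every line of $A_2$.

Now $\iota\ell_1\cdot\ell_2=(h-\ell_1)\cdot\ell_2=0$. So $\iota A_1\ne A_1$, and therefore $\iota A_1=A_2$. It follows that the lines $\varphi(\ell)$, for $\ell\in A_1$, meet pairwise. They are not coplanar, because $\xi$ varies, so they have a common point $p$.

The lines of $A_1$ then pass through one point $\tilde p$ over $p$, and those of $A_2$ pass through $\iota\tilde p$. Since $\ell_1$ meets $\ell_2$, we get $\tilde p=\iota\tilde p$. But then $d\varphi$ has rank two at $\tilde p$, so the lines $\varphi(\ell)$ are coplanar after all. This contradiction shows that some $E$ is a conic.

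**Step 3. A general deformation of this conic is good.**

Since $\chi(N_{E/V})=2$, the conic $E$ moves in an irreducible family of dimension at least $2$. Smoothness is an open condition, so the general member still lies on a smooth $S_\xi$. By (a), it suffices to show that the family covers $V$.

Suppose instead that it sweeps out a surface $R\in|aH|$. Then $a\ge2$, since $E$ is rigid in the unique member of $|H|$ containing it. On a resolution $R'$ of $R$, the strict transform $E'$ of a general member moves in a family of dimension at least $2$, so $E'^2\ge1$. The Hodge index theorem on $R'$ gives
$$2a\,E'^2\le(H\cdot E')^2=4.$$
Hence $a=2$, $E'^2=1$ and $H\equiv2E'$.

So $R$ is the preimage of an irreducible quadric. This quadric is not tangent to $X$ along a curve: the two Gauss maps would agree there, but that of $X$ multiplies degrees by $5$ and that of the quadric by at most $1$. Thus $R$ has isolated singularities, and is normal.

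Since $H\equiv2E'$, the curve $E'$ misses the exceptional curves. As $K_R=H|_R$, we get $K_{R'}\cdot E'=2$. Adjunction gives $K_{R'}\cdot E'=-3$, a contradiction. ∎
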